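\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\def\BQ{\mathbf{Q}}
\def\BZ{\mathbf{Z}}
\def\BC{\mathbf{C}}
\def\BB{\mathbf{B}}
\def\CL{\mathcal{L}}
\def\CF{\mathcal{F}}
\def\CO{\mathcal{O}}
\def\CK{\mathcal{K}}
\def\CX{\mathcal{X}}
\def\CR{\mathscr{R}}
\def\GL{\mathrm{GL}}
\def\RM{\mathrm{M}}
\def\Fil{\mathrm{Fil}}
\def\dR{\mathrm{dR}}
\def\HH{\mathsf{H}}
\def\eps{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Differences of Frobenius and Differences of Hodge--Tate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
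\maketitle

\begin{abstract}
We prove a Colmez--Greenberg--Stevens formula for two congruent Galois representations, with finite differences in place of derivatives. If a triangulated representation is congruent modulo $p^m$ to a triangulated semistable one, the formula holds modulo $p^{2m-C}$. This implies Xie's formula for families. When the Frobenius eigenvalues are distinct, $C$ is linear in the Hodge--Tate weights and in the height of the filtered module. In the irreducible non-critical case of maximal monodromy, $C$ is logarithmic in the weights, and the formula becomes a criterion for the existence of a congruence. Both orders of growth are optimal.
\end{abstract}

\section*{Introduction}

Let $f$ be a newform of weight $k$ that is Steinberg at $p$, and let $a_p$ be the $U_p$-eigenvalue in the $p$-adic family through $f$. Then
\begin{equation}\label{eq:GS}
\CL_f=-2\,\frac{\mathrm{d}\log a_p}{\mathrm{d}k}.
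\end{equation}
This goes back to Greenberg and Stevens \cite{GS}. Colmez \cite{Cz} deduced it from a theorem on families of $2$-dimensional representations of $G=\mathrm{Gal}(\overline{\BQ}_p/\BQ_p)$, and Xie \cite{Xie} extended that theorem to every dimension. We recall Xie's result.

Let $E$ be a finite extension of $\BQ_p$ and $V$ an $n$-dimensional semistable $E$-representation of $G$. Throughout, $\varphi$ is semisimple on $D=\mathbf{D}_{\mathrm{st}}(V)$. A refinement $\CF$ of $D$ orders the eigenvalues $\alpha_1,\dots,\alpha_n$ of $\varphi$ and the Hodge--Tate weights $k_1,\dots,k_n$. It corresponds to a triangulation of $V$ with parameter $\delta=(\delta_i)$, where $\delta_i(p)=\alpha_ip^{-k_i}$ and $\delta_i(x)=x^{-k_i}$ on $\BZ_p^\times$. Certain indices $s$ are called strongly marked. Each has a partner $s'>s$ and a Fontaine--Mazur invariant $\CL_{\CF,s}$ (see Section \ref{sec:marked}). We write $w(\cdot)$ for the weight of a character.

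\begin{thm}[\cite{Xie}]\label{thm:xie}
Let $\delta'$ be the parameter of a triangulated family over an affinoid, and let $(V,\CF)$ be its fibre at a point. If $s$ is strongly marked, then at that point
$$\mathrm{d}\log\delta'_{s'}(p)-\mathrm{d}\log\delta'_s(p)+\CL_{\CF,s}\big(\mathrm{d}w(\delta'_{s'})-\mathrm{d}w(\delta'_s)\big)=0.$$
\end{thm}

The following work is the closest to ours.

(1) The formula has been extended to non-\'etale $(\varphi,\Gamma)$-modules \cite{Pott}, to other base fields \cite{Zhang,Xie2} and to partially de Rham families \cite{Ding}. See also \cite{Ben}. For non-critical maximal monodromy, Ding \cite{Ding2} proved that it describes exactly the parameters of first order deformations.

(2) Chitrao, Ghate and Yasuda \cite{CGY} wrote irreducible $2$-dimensional semistable representations as limits of crystalline ones, and recovered \eqref{eq:GS} as a limit of difference quotients.

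(3) Local constancy of reductions in dimension $2$ is studied in \cite{BLZ,Be12,BLL,Torti}. Conti and Gr\"af \cite{CG} relate $\CL$-invariants to the depth of congruences between newforms.

We ask what remains of Theorem \ref{thm:xie} when there is no family and no limit, but only two representations that agree modulo $p^m$.

Choose a basis $e_1,\dots,e_n$ of $D$ compatible with $\CF$ such that $\varphi e_i=\alpha_ie_i$, and regard $N$ as a matrix. Choose a unipotent upper triangular matrix $L=(\ell_{ij})$ such that $\Fil^rD$ is spanned, for every $r$, by those vectors $f_j=\sum_i\ell_{ij}e_i$ for which $k_j\geq r$. Let $\CX$ be the space of strictly lower triangular matrices $X$ over $E$ such that
\begin{itemize}
\item $X_{ji}=0$ unless $\alpha_j=p\alpha_i$;
\item $[X,N]$ is upper triangular;
\item $(L^{-1}XL)_{ji}=0$ whenever $j>i$ and $k_j\leq k_i$.
\end{itemize}
For $X\in\CX$ and a tuple $\eta=(\eta_i)$ of characters close to $1$, put
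$$\Lambda_X(\eta)=\sum_{i=1}^n\Big([X,N]_{ii}\log\eta_i(p)+(L^{-1}XL)_{ii}\,w(\eta_i)\Big).$$
If $s$ is strongly marked then, for a suitable basis, one of these forms is
\begin{equation}\label{eq:form}
\log\eta_{s'}(p)-\log\eta_s(p)+\CL_{\CF,s}\big(w(\eta_{s'})-w(\eta_s)\big).
\end{equation}

Below, $S$ is any finite commutative normed $E$-algebra. Two triangulations are congruent if their parameters and their Pl\"ucker vectors are (Section \ref{sec:tri}). The letter $c$ denotes constants that depend only on $n$ and $p$. In particular they do not depend on $E$.

\begin{thm}\label{thm:main}
Let $\rho:G\to\GL_n(\CO_E)$ be a lattice in $V$, and suppose that $0\leq k_i\leq h$ for an integer $h\geq2$. There is a constant $C$, independent of $S$, with the following properties. Let $m\geq C$, and let $\rho':G\to\GL_n(S)$ be congruent to $\rho$ modulo $p^m$ and triangulated with parameter $\delta\eta$.
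\begin{enumerate}
\item If the two triangulations are congruent modulo $p^m$, then
\begin{equation}\label{eq:main}
\Lambda_X(\eta)\equiv0\pmod{p^{2m-C}}\qquad\text{for all }X\in\CX\cap\RM_n(\CO_E).
\end{equation}
\item Suppose that the $\alpha_i$ are distinct and $S=E$. If $\eta\equiv1\pmod{p^C}$, then $\eta\equiv1\pmod{p^{m-C}}$ and \eqref{eq:main} holds.
\item Suppose that the $\alpha_i$ are distinct. If $V$ is reducible, normalize the $e_i$ with respect to $\rho$ as in Section \ref{sec:period}. Let $b$ be the largest of the numbers $\pm v(x)$, where $x$ is a nonzero minor of $L$, a nonzero entry of $N$, or $1-\alpha_i/\alpha_j$ with $i\neq j$. Then we may take $C=c\,(h+b)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:xie} follows from the case $S=E[Z]/(Z^2)$ by letting the norm of $Z$ tend to $0$.

When $N$ has rank $n-1$ the loss is much smaller, and there is a converse. In this case we choose $e_{i-1}=Ne_i$, so that the $\ell_{ij}$ are the Fontaine--Mazur invariants. Put $\mu_s=\eta_s/\eta_{s+1}$ and consider the condition
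\begin{equation}\tag{$*_m$}
\eta\equiv1\pmod{p^m},\qquad \log\mu_s(p)+\ell_{s,s+1}\,w(\mu_s)\equiv0\pmod{p^m\,w(\mu_s)}\quad(1\leq s<n).
\end{equation}
If $w(\mu_s)\neq0$, the second congruence says that the difference quotient $-\log\mu_s(p)/w(\mu_s)$ is congruent to $\ell_{s,s+1}$ modulo $p^m$.

\begin{thm}\label{thm:st}
Suppose that $V$ is irreducible, $N$ has rank $n-1$ and $0\leq k_1<\dots<k_n\leq h$. Put $b=\max_{i,j}(-v(\ell_{ij}))\geq0$. Then the following holds with
$$C=c\,(b+\log h),$$
for every lattice $\rho$ in $V$ and every $m\geq C$.
\begin{enumerate}
\item Let $\rho':G\to\GL_n(\CO_E)$ be trianguline with parameter $\delta\eta$, where the $\eta_i(p)$ are units and $\eta\equiv1\pmod{p^C}$ on $\BZ_p^\times$. If $\rho'\equiv\rho\pmod{p^m}$, then $(*_{m-C})$ holds.
\item If an $E$-valued $\eta$ satisfies $(*_m)$, there is a trianguline $\rho':G\to\GL_n(\CO_E)$ with parameter $\delta\eta$ such that $\rho'\equiv\rho\pmod{p^{m-C}}$.
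\end{enumerate}
\end{thm}

For $n=2$ we get \eqref{eq:GS}, to a known precision, from a single eigenform congruent to $f$ (Corollary \ref{cor:mf}). Bergdall's bounds for constant slope families \cite{Berg} involve the same two quantities, $-v(\CL_f)$ and the logarithm of the weight.

Section \ref{sec:sharp} shows that the exponent $2m$ cannot be raised, that $b+\log h$ is the right order of growth in Theorem \ref{thm:st}, and that for $p\geq5$ a loss linear in $h$ does occur in Theorem \ref{thm:main}(2). We prove the converse only for maximal monodromy, and we do not compute $c$.

Here is the plan of the proof. We measure all periods with one Gauss norm on the curve of Fargues and Fontaine \cite{FF}. The method of Tate and Sen \cite{Tate,BC} shows that an almost invariant function of degree $k$ is almost constant, and we check that only $O(\log k)$ digits are lost. Together with weak admissibility, this bounds the period matrix of $\rho$ and its inverse. We can then compare the two triangulations and run the cup product argument of \cite{GS} on approximate cocycles. For the converse we change the Hodge filtration to reach an ordinary representation, an idea used in \cite[Lemma 5.1]{Xie}. We deform that representation and glue back by means of Berger's $B$-pairs \cite{Be08}.

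Section \ref{sec:rings} contains the estimates on period rings, and Section \ref{sec:period} those on period matrices. Triangulations are compared in Section \ref{sec:tri}, and Section \ref{sec:marked} identifies the form \eqref{eq:form}. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:st}. Sections \ref{sec:sharp} and \ref{sec:mf} treat sharpness and modular forms.

\section*{Notation}

We put $v(p)=1$ and $|\cdot|=p^{-v(\cdot)}$. The cyclotomic character $\chi$ has Hodge--Tate weight $-1$. We write $I\subset G$ for the inertia group and put $\breve{\BQ}_p=\mathrm{W}(\overline{\mathbf F}_p)[1/p]$. The weight of a character $\eta$ of $\BQ_p^\times$ is defined by $\log\eta(x)=w(\eta)\log x$ for $x$ near $1$. If $\eta$ is bounded, $\hat\eta$ is the character $g\mapsto\eta(\chi(g))\eta(p)^{-\deg g}$ of $G$, where an arithmetic Frobenius has degree $1$.

Norms are ultrametric. The norm of $S$ is submultiplicative and extends that of $E$. For a normed $\BQ_p$-space $M$, we give $M_S=M\otimes_{\BQ_p}S$ the tensor product norm. Since $S$ has an orthogonal basis, linear estimates pass from $M$ to $M_S$. Vectors, matrices and cochains carry the supremum norm, and cochains are continuous. For real $m$, $x\equiv y\pmod{p^m}$ means $|x-y|\leq p^{-m}$. The elementary matrices are denoted by $E_{ij}$.

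Once a number $\HH\geq2$ is fixed, both $|x|\lesssim y$ and $x=O(y)$ mean $|x|\leq\HH^cy$. A quantity is \emph{small} if it is at most $\HH^{-c}$ for a large enough $c$.

\section{Norms on period rings and Galois cohomology}\label{sec:rings}

\subsection{The rings}

The facts recalled here can be found in \cite[Chapters 1 and 2]{FF}. Let $\widetilde{\mathrm E}^+$ be the tilt of $\CO_{\BC_p}$ and $\mathbf A=\mathrm W(\widetilde{\mathrm E}^+)$. Let $\tilde\zeta$ and $\tilde p$ be compatible systems of primitive $p$-power roots of $1$ and of $p$-power roots of $p$. Put $t=\log[\tilde\zeta]$ and $z=[\tilde p]/p-1$, and define the Kummer cocycle $\kappa$ by $g\tilde p=\tilde\zeta^{\kappa(g)}\tilde p$.

For $r>0$, the formula $v_r(\sum p^i[x_i])=\min_i(i+rv(x_i))$ defines a $G$-invariant valuation on $\mathbf A[1/p,1/[\tilde p]]$. It is concave in $r$, and $v_r\circ\varphi=v_{pr}$. Let $\BB^+$ be the completion of $\mathbf A[1/p]$ for all the $v_r$. On $\BB^+$, $v_r$ is nondecreasing in $r$. Put $\BB_e=\BB^+[1/t]^{\varphi=1}=\BB_{\mathrm{cris}}^{\varphi=1}$.

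Let $R^+$ be the completion of $\mathbf A[1/p,1/[\tilde p]]$ for $|\cdot|=p^{-v_1}$. Fontaine's map $\theta:R^+\to\BC_p$ does not increase norms and has kernel $(z)$. The $z$-adic completion of $R^+$ is $\BB_\dR^+$. We have $|z|=1$ and $v_1(t)=p/(p-1)$, and $t/z$ is a unit of $R^+$. Let $R$ be the completion of $R^+[1/z]$, and $R_e$ the closure of $\BB_e$ in $R$.

Let $E_0$ be the maximal unramified subfield of $E$. The ring $R_E^+$ is a product of rings with multiplicative norms, which come from the ramified Witt vectors of $E$ and are indexed by the embeddings of $E_0$. Let $\CK$ be the completed fraction field of one factor. For a nonzero element or vector $x$ over $\CK$, let $\ord x$ be the right derivative of $v_r(x)$ at $r=1$. This is first defined on a dense subfield. It extends because it is unchanged when something of smaller norm is added to $x$. It is additive on products, and elements with distinct values of $\ord$ are orthogonal.

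\begin{lem}\label{lem:fund}
\begin{enumerate}
\item Every $x\in R$ is a sum $x_e+x^+$ with $x_e\in R_e$, $x^+\in R^+$ and $|x_e|\leq|x|$.
\item For $x\in R_e$ we have $\dist(x,\BQ_p)=\dist(x,R^+)$. Moreover $R_e\cap R^+[1/z]=\BB_e$.
\item If $M\in\GL_n(R_E^+[1/z])$ and $|M-1|<1$, there is $Y\in\GL_n(\BB_{e,E})$ such that $|Y-1|\leq|M-1|$ and $YM\in\GL_n(R_E^+)$.
\end{enumerate}
\end{lem}
\begin{proof}
Every $y\in\BC_p^\times$ has a lift $x_y\in(\BB^+)^{\varphi=p}$ with $|x_y|\leq|y|$. To see this, we may assume $\frac1{p-1}<v(y)\leq\frac p{p-1}$. Choose $a\in\widetilde{\mathrm E}^+$ with $a^{(0)}=\exp y$. Newton polygons give $v(a^{(j)}-1)=p^{-j}v(y)$, so $v(a-1)=v(y)$. Hence $[a]^{p^j}-1=\sum p^i[x_i]$ with $v(x_i)\geq p^{j-i}v(y)$. Therefore $x_y=\log[a]=\lim p^{-j}([a]^{p^j}-1)$ satisfies
$$v_1(x_y)\geq\min_{l\in\BZ}(p^lv(y)-l)=v(y).$$

Let $x\in t^{-k}R^+$ with $k\geq1$, and put $y=\theta(t^kx)$. If $y\neq 0$, the element $x_yx_1^{k-1}t^{-k}$ of $\BB_e$, where $x_1$ is the lift of $1$, has norm at most $|x|$. Subtracting it lowers the order of the pole. This proves (1) for $x\in R^+[1/z]$, with $x_e\in\BB_e$. The general case follows by summing a series.

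If $x\in\BB_e$ and $y\in R^+$, then $x-(x-y)_e\in\BB_e\cap\BB_\dR^+=\BQ_p$. This gives the equality of distances, and the rest of (2) follows.

For (3) write $M-1=x_e+x^+$. Then $|(1-x_e)M(1-x^+)-1|\leq|M-1|^2$. Iteration gives $Y$ over $R_{e,E}$, and (2) shows that $Y\in\GL_n(\BB_{e,E})$.
\end{proof}

\begin{lem}\label{lem:schwarz}
Let $x\neq0$ be a vector over $\BB_E^+[1/t]$ and $d\in\BZ$.
\begin{enumerate}
\item Suppose that $x$ has entries in $\BB_E^+$ and is killed by $f(\varphi)$, where $f\in\CO_E[X]$ and $v(f(0))\leq k$. Then the one-sided derivatives of $v_r(x)$ at $r=1$ lie in $[0,2k]$. If $d>2k$, then $\dist(x,z^dR_E^+)=|x|$.
\item If $\varphi x=\beta x$ with $\beta\in E$ and $v(\beta)<d$, then $\dist(x,z^dR_E^+)=|x|$.
\end{enumerate}
\end{lem}
\begin{proof}
In (2) we multiply by a power of $t$, so in both cases $x$ has entries in $\BB_E^+$ and $d\geq0$. Put $F(r)=v_r(x)$, and let $F_-\geq F_+\geq0$ be its left and right derivatives at $1$. Suppose that $|x-z^dy|<|x|$, where we may take $y$ over $\mathbf A[1/p,1/[\tilde p]]_E$. Then $F(r)=d\min(r-1,0)+v_r(y)$ near $r=1$. Concavity of $v_r(y)$ gives $d\leq F_--F_+$. So it is enough to bound $F_--F_+$.

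In (1), $f(0)x\in\sum_{i\geq1}\CO_E\varphi^ix$. Thus $F(pr)\leq F(r)+k$, and $F_-\leq k/(1-p^{-1})\leq2k$. In (2), $F(pr)=F(r)+v(\beta)$, so the left derivative at $p$ is $F_-/p$. Concavity gives $F_+\geq F_-/p$ and $v(\beta)\geq(p-1)F_-/p\geq F_--F_+$.
\end{proof}

\subsection{Almost invariant elements}

Put $T_j=[\tilde\zeta]^{1/p^j}-1$ for $j\geq1$. Up to a term of smaller norm, $T_j$ is the Teichm\"uller lift of its reduction. So it is a unit of $R^+$, and $v_1(T_j)=\ord T_j=1/(p^{j-1}(p-1))$. Its powers are orthogonal over $E$ and over $\breve{\BQ}_p$. We treat two situations together.
\begin{itemize}
\item[(A)] $M=\CK$, $G_0=G_{E_0}$, and $M_j$ is the closure of $E(T_j)$.
\item[(B)] $M=z^{l_0}R^+/z^{l_1}R^+$, $G_0=I$, and $M_j=\bigoplus_{l_0\leq l<l_1}\breve{\BQ}_p(\mu_{p^j})t^l$.
\end{itemize}
Every element of $\breve{\BQ}_p(\mu_{p^j})$ lifts under $\theta$ to an element of $\breve{\BQ}_p[T_j]$ of the same norm. Removing leading terms one at a time, we see in (B) that each $x\in M_j$ is the image of a sum $\sum y_lt^l$ with $y_l\in\breve{\BQ}_p[T_j]$ and $|y_lt^l|\leq|x|$.

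\begin{lem}\label{lem:descent}
Let $x\in M$ and $\eps>0$. Suppose that $|gx-x|\leq\eps$ for $g\in G_0\cap\ker\chi$, and that $\dist(gx-x,M_2)\leq\eps$ for $g\in G_0$. Then $\dist(x,M_2)\leq c\eps$.
\end{lem}
\begin{proof}
Let $F_0$ be the subfield of the tilt of $\BC_p$ fixed by $G_0\cap\ker\chi$. By density we may assume that $x$ comes from Witt vectors over a finite Galois extension $F/F_0$. Since $F_0$ is perfect, there is $a\in F$ of trace $1$ with $v(a)>-1$. Summing over $\mathrm{Gal}(F/F_0)$, we have $|\sum g[a]-1|<1$. Hence $\sum g([a]x)/\sum g[a]$ is within $p\eps$ of $x$. This element comes from $F_0$, so it lies in the closure of $\bigcup_jM_j$. We may therefore assume that $x\in M_{j_0}$ for some $j_0$.

The elements $T_{j_0}^a$ with $0\leq a<p^{j_0-1}$ are orthogonal over the rational functions of $T_1$, as one sees from $\ord$. Their norms lie in $[p^{-1},1]$. So the projections in
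$$M_{j_0}=\bigoplus_{0\leq a<p^{j_0-1}}(1+T_{j_0})^aM_1$$
have norm at most $p$. For $j\geq2$, the sum of the summands $(1+T_j)^aM_1$ with $p\nmid a$ is stable under $G_0$. Choose $\gamma\in G_0$ with $\chi(\gamma)=1+p^{j-1}$. Then $|\gamma T_1/T_1-1|=p^{1-j}$, so $|\gamma y-y|\leq p^{1-j}|y|$ on $M_1$. Also
$$(\gamma-1)\big((1+T_j)^ay\big)=(1+T_j)^a\Big(\big((1+T_1)^a-1\big)y+(1+T_1)^a(\gamma y-y)\Big),$$
and $(1+T_1)^a-1$ is a unit of $R^+$ of norm $|T_1|$. If $j-1>1/(p-1)$, then $\gamma-1$ multiplies norms by $|T_1|$ on this summand. Hence all components of $x$ with $j\geq3$ have norm at most $c\eps$.
\end{proof}

\begin{prop}\label{prop:jets}
Let $M=z^{l_0}R^+/z^{l_1}R^+$ with $-k\leq l_0<l_1\leq k$. Put $M^0=\breve{\BQ}_p$ if $l_0\leq0<l_1$, and $M^0=0$ otherwise.
\begin{enumerate}
\item For $x\in M$ we have $\dist(x,M^0)\leq ck\sup_{g\in I}|gx-x|$.
\item Suppose $l_0>0$, and let $\lambda:G\to E^\times$ be a character with $|\lambda-1|<1/(ck)$. Every $1$-cocycle $\xi$ with values in $M_E(\lambda)$ is the coboundary of an element of norm at most $ck|\xi|$.
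\end{enumerate}
\end{prop}
\begin{proof}
We have $\tilde\zeta^{(1)}=(1+T_1)\exp(-t/p)$ in $\BB_\dR^+$, and $|(t/p)^l/l!|\leq|T_1|$ for $l\geq1$. So multiplication by $y\in\breve{\BQ}_p(\mu_p)$ has norm at most $|y|$ on $M$. Removing leading terms shows that the sum defining $M_1$ is orthogonal.

By Lemma \ref{lem:descent} we may assume $x\in M_2$. For odd $p$, the last step of its proof also applies to $j=2$, so we may assume $x\in M_1$. For $p=2$ we must treat $(1+T_2)M_1$. Let $\gamma_a\in I$ satisfy $\chi(\gamma_a)=a$. Since $|T_1|=\frac12$ and $|(1+T_1)^2-1|=\frac14$, the operator
$$\tfrac12(\gamma_{-1}-1)+\tfrac14(\gamma_5-1)$$
has norm at most $1$ on this summand. It is triangular in the orthogonal basis $(1+T_2)t^l$, and its diagonal entries $\frac12((-1)^{l+1}-1)+\frac14(5^l-1)$ are units. So it is an isometry, and again we may assume $x\in M_1$.

On $\breve{\BQ}_p(\mu_p)t^l$ with $l\neq0$, the operator $\gamma_{1+p^2}-1$ is a scalar of norm $|p^2l|\geq1/(p^2k)$. For $l=0$ we average over $\mathrm{Gal}(\breve{\BQ}_p(\mu_p)/\breve{\BQ}_p)$. This proves (1).

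In (2), the characters $\chi^l\lambda$ with $l_0\leq l<l_1$ have nonzero Sen weight. So $H^1(G,M_E(\lambda))=0$ by \cite{Tate}, and $\xi$ is the coboundary of some $x$. By (1), $|x|\leq ck\max(|\xi|,|\lambda-1||x|)$, which gives the bound.
\end{proof}

\begin{prop}\label{prop:gauss}
Let $f\in\CK$ and $a\in E$ satisfy $|gf-f-a\kappa(g)t|\leq\eps$ for all $g\in G_{E_0}$. Then $|a|\leq c\eps$, and there is $a_0\in E$ such that $f=a_0$ or
$$|f-a_0|\leq c\eps\max\big(1,\pm\ord(f-a_0)\big).$$
\end{prop}
\begin{proof}
Put $T=T_2$ and $e=p(p-1)$. The element $[\tilde p]/T^e$ is the product of a root of unity and an element at distance less than $1$ from $1$. So it has a logarithm $y\in R^+$, and $gy-y=\kappa(g)t-e\log(gT/T)$. Lemma \ref{lem:descent} applies to $f-ay$ and gives $f_2\in E(T)$ with $|f-ay-f_2|\leq c\eps$. Thus $|(g-1)(f_2-ae\log T)|\leq c\eps$.

If $\chi(\gamma)=1+p^4$, then $\gamma-1$ has norm at most $p^{-2}$ on $M_2$, and
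$$\log\gamma=\log\chi(\gamma)\cdot(1+T)\log(1+T)\,\frac{\mathrm d}{\mathrm dT}.$$
It follows that $|T\,\mathrm df_2/\mathrm dT-ae|\leq c\eps$. Expand $f_2=\sum_{l\in\BZ}a_lT^l$ on a thin open annulus whose outer radius is $|T|$. Then $|ae|\leq c\eps$ and $|la_lT^l|\leq c\eps$ for all $l$. In particular $|f-f_2|\leq c\eps$.

We may assume that $|f-a_0|>|f-f_2|$. Then $f-a_0$ and $f_2-a_0$ have the same norm and the same $\ord$. On a thin enough annulus a single term $a_lT^l$ of $f_2-a_0$ dominates. For this term $l=e\ord(f-a_0)\neq0$, and $|f-a_0|=|a_lT^l|\leq c\eps p^{v(l)}\leq c\eps\max(\pm l)$.
\end{proof}

\subsection{Tate duality}

Fix $v_0\in\BB_e$ with $v_0\equiv1/t$ modulo $R^+$, and put $\kappa'(g)=\chi(g)g(v_0)-v_0\in\BQ_p$. We take $v_0=\log[\tilde a]/(t\log a)$ with $a=1+2p$, so that $\kappa'$ is the Kummer cocycle of $a$ divided by $\log a$.

The $2$-cocycles with values in $\BZ_p(1)$ form a closed saturated submodule of the $2$-cochains, hence a direct summand. So the invariant map of local class field theory extends to a $\BZ_p$-valued linear form $\Tr$ on all $2$-cochains. It vanishes on coboundaries, and we extend it $S$-linearly. With the right choice of sign, the reciprocity law gives, for $\eta$ close to $1$,
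\begin{equation}\label{eq:rec}
\Tr(\kappa\cup\log\hat\eta)=\log\eta(p),\qquad\Tr(\kappa'\cup\log\hat\eta)=w(\eta).
\end{equation}
Let $\lambda:G\to\CO_E^\times$ be a character, and $\mathfrak a$ the ideal generated by the $\lambda(g)-1$. By Tate duality, reduction modulo $\mathfrak a$ followed by $\Tr$ is an isomorphism
\begin{equation}\label{eq:H2}
H^2(G,\CO_E(\chi\lambda))\xrightarrow{\sim}\CO_E/\mathfrak a.
\end{equation}

\section{Period matrices of semistable representations}\label{sec:period}

Fix $\rho$ as in Theorem \ref{thm:main}, and use it to identify $V$ with $E^n$. Let $u=\log(1+z)\in\BB_{\mathrm{st}}$, so that $Nu=-1$. As the weights are nonnegative, $D\subset\BB^+[u]\otimes V$ by \cite[\S3]{Be02}. For $e\in D$ the vector $\tilde e=\exp(uN)e$ is killed by the monodromy of $\BB_{\mathrm{st}}$, so $\tilde e\in(\BB_E^+)^n$. We put $\|e\|=|\tilde e|$, and call $e$ \emph{normalized} if $p^{-1}<\|e\|\leq1$. For $J\subset\{1,\dots,n\}$ we put $\tilde e_J=\bigwedge_{j\in J}\tilde e_j$.

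Let $P$ be the matrix with columns $\tilde e_i$. Its determinant is $t^{\sum k_i}$ times a unit of $(\breve{\BQ}_p)_E$, and
\begin{equation}\label{eq:P}
\varphi P=P\diag(\alpha_i),\qquad\rho(g)g(P)=P\sigma(g),\qquad\sigma(g)=\exp(\kappa(g)tN).
\end{equation}
Let $u_h=\sum_{l=1}^h(-1)^{l-1}z^l/l$, so that $|u_h|\leq h$. Put
$$U=\exp(-u_hN)L,\qquad A=Uz^{-\mathbf k},\qquad z^{\mathbf k}=\diag(z^{k_i}).$$
The vectors $z^{-k_j}f_j$ form a basis of $\BB_\dR^+\otimes V$, and $u\equiv u_h$ modulo $z^{h+1}$. Hence
\begin{equation}\label{eq:Q}
PA\in\GL_n(R_E^+).
\end{equation}
Conversely, any matrix in $\GL_n(\BB_E^+[1/t])$ that satisfies \eqref{eq:Q} and the first equation of \eqref{eq:P} is the period matrix of $V$ in some basis. Indeed, it differs from $P$ by an element of $\GL_n(\BB_{e,E})\cap\GL_n(R_E^+)=\GL_n(E)$.

The elements $g$ with $\kappa(g)=0$ fix the $\tilde e_J$ and permute the factors of $R_E^+$ transitively. So $v_r(\tilde e_J)$ is the same on every factor, for any basis of $D$, and may be computed in $\CK$.

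\begin{prop}\label{prop:orth}
We have $\|\varphi\|\leq1$ and $\|N\|\leq h^c$. For an orthogonal basis $e'_1,\dots,e'_n$ of $D$ we have $|\tilde e'_1\wedge\dots\wedge\tilde e'_n|\geq h^{-c}\prod\|e'_i\|$.
\end{prop}
Thus $R_E\otimes_ED\to R_E^n$ and its exterior powers are isometries up to a factor $h^c$.
\begin{proof}
The bound on $\varphi$ holds because $v_r$ is nondecreasing. Take $\HH=h$. In this proof $e_1,\dots,e_n$ is a basis compatible with $\CF$ that need not consist of eigenvectors. Let $\nu_j$ be the distance from $\tilde e_j$ to $\sum_{i<j}\CK\tilde e_i$. We show by induction on $j$ that, after adding an element of $\CF_{j-1}D$ to $e_j$,
$$\|e_j\|\lesssim\nu_j,\qquad|N_{ij}|\lesssim\nu_j/\nu_i\quad(i<j).$$
This suffices. Indeed $|\tilde e_1\wedge\dots\wedge\tilde e_n|=\prod\nu_j$, and among bases with a given determinant an orthogonal one minimizes the product of the norms.

We use a descending induction on $i$, starting at $i=j-1$. Suppose that
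$$\tilde e_j=y+\sum_{l\leq i}q_l\tilde e_l,\qquad q_l\in\CK,\quad|y|\lesssim\nu_j,$$
and that the bound on $N_{lj}$ is known for $l>i$. For $g\in G_{E_0}$, the vector $(g-1)y$ lies in the span of $\tilde e_1,\dots,\tilde e_{j-1}$. These vectors are orthogonal up to a factor $h^c$, so its $i$-th coefficient is $O(\nu_j/\nu_i)$. That coefficient is
$$\sum_{r\geq1}\frac{(\kappa(g)t)^r}{r!}(N^r)_{ij}-(gq_i-q_i).$$
The terms with $r\geq2$ are $O(\nu_j/\nu_i)$ by the bounds already known. Proposition \ref{prop:gauss} now gives the bound on $N_{ij}$, and a constant $a_0$. Replace $e_j$ by $e_j-a_0e_i$, which does not change $N_{lj}$ for $l\geq i$. Then $q_i=0$ or $|q_i|\lesssim\max(1,\pm\ord q_i)\,\nu_j/\nu_i$.

If $|q_i|\nu_i>|y|$, then $\tilde e_{\{1,\dots,i-1,j\}}$ equals $q_i\tilde e_{\{1,\dots,i\}}$ up to a vector of smaller norm. Both wedge products are killed by the characteristic polynomial of $\varphi$ on $\wedge^iD$, and $0\leq v(\alpha_l)\leq h$ for all $l$. By Lemma \ref{lem:schwarz}(1), $\pm\ord q_i\leq ch$. So in every case $|q_i|\nu_i\lesssim\nu_j$. We absorb $q_i\tilde e_i$ into $y$ and pass to $i-1$.
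\end{proof}

\begin{prop}\label{prop:cond}
Under the hypotheses of Theorem \ref{thm:main}(3) we have $|P||P^{-1}|\leq p^{c(h+b)}$. Under those of Theorem \ref{thm:st} we have $|P||P^{-1}|\leq(hp^b)^c$.
\end{prop}
\begin{proof}
Take $\HH=p^{h+b}$ in the first case and $\HH=hp^b$ in the second. Let $\|\cdot\|_0$ be the norm on $D$ for which the $e_i$ are orthonormal. By Proposition \ref{prop:orth}, we must show that $\|\cdot\|$ is a multiple of $\|\cdot\|_0$ up to a factor $\HH^c$.

Suppose that $V$ is irreducible and that $D'=\sum_{i\notin J}Ee_i$ is a nonzero proper $N$-stable subspace. We claim that
\begin{equation}\label{eq:stable}
|\tilde e_J|\lesssim\max\{|\tilde e_{J'}|:\ \#J'=\#J,\ J'\neq J\}.
\end{equation}
Choose $J_1$ so that the $f_j$ with $j\in J_1$ give a basis of $D/D'$ compatible with the quotient filtration. Put $d=\sum_{j\in J_1}k_j$. By \eqref{eq:Q}, $\sum_{J'}U_{J',J_1}\tilde e_{J'}$ is divisible by $z^d$, where $U_{J',J_1}$ denotes a minor. These minors are $O(1)$. Since $N$ preserves $D'$, we have $U_{J,J_1}=L_{J,J_1}\neq0$. This minor has norm at least $p^{-b}$; in the second case $J_1=J$ and it equals $1$. If \eqref{eq:stable} failed, we would get $\dist(\tilde e_J,z^dR_E^+)<|\tilde e_J|$. But $\sum_{j\in J}v(\alpha_j)<d$, because $D$ is admissible and $D'$ is not. This contradicts Lemma \ref{lem:schwarz}(2).

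In the first case the projectors $\prod_{j\neq i}(\varphi-\alpha_j)/(\alpha_i-\alpha_j)$ have norm $O(1)$. So the $e_i$ are orthogonal up to a factor $\HH^c$, and we are done if they are normalized. Otherwise $V$ is irreducible. If the $\|e_i\|$ are not comparable, there is a nonempty proper subset $J$ such that $\|e_i\|/\|e_j\|$ is small for all $i\notin J$ and $j\in J$. For such $i,j$ we have $|N_{ji}|\lesssim\|e_i\|/\|e_j\|$, which forces $N_{ji}=0$ by the definition of $b$. Then $J$ violates \eqref{eq:stable}.

In the second case choose a basis $e'_i$ that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|$, with $\|e'_1\|\leq\dots\leq\|e'_n\|$. Suppose that $\eps=\|e'_s\|/\|e'_{s+1}\|$ is small. In this basis $N$ is integral, and it is block upper triangular of type $(s,n-s)$ modulo $O(\eps)$. Its characteristic polynomial is $X^n$, so the eigenvalues of the first block are $O(\eps^{1/n})$. The Cayley--Hamilton theorem gives $\|N^se'_i\|_0\lesssim\eps^{1/n}$ for $i\leq s$. Now $\|N^sx\|_0$ is the distance from $x$ to $\CF_sD$. So the change of basis between the $e_i$ and the $e'_i$ is block upper triangular modulo $O(\eps^{1/n})$. For $J=\{s+1,\dots,n\}$ and every other $J'$ of the same size, this gives $|\tilde e_{J'}|\lesssim\eps^{1/n}|\tilde e_J|$, against \eqref{eq:stable}.
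\end{proof}

\section{Congruent triangulations}\label{sec:tri}

From now on $\HH$ is an upper bound for $h$, $|L|$, $|N|$ and $|P||P^{-1}|$. For Theorem \ref{thm:main}(2) we also require $\HH\geq p^{h+b}$, with $b$ as in part (3). We prove both theorems with $C=c\log\HH$; Proposition \ref{prop:cond} then gives the stated values. We put $\eps=p^{-m}$, which is small. We write $[s]=\{1,\dots,s\}$, $\delta_{[s]}=\delta_1\cdots\delta_s$ and $k_{[s]}=k_1+\dots+k_s$. The standard basis of an exterior power is denoted by $e_J$.

We use the following consequence of Frobenius regularization \cite[Proposition 3.2]{Be02} and of the equivalence between $(\varphi,\Gamma)$-modules and $B$-pairs \cite{Be08,Nak}. For a representation $V'$ and a character $\psi$, the morphisms $\CR_S(\psi)\to\mathbf D_{\mathrm{rig}}(V')$ correspond to the vectors $x\in\BB^+\otimes V'$ with $\varphi x=\psi(p)x$ and $gx=\psi(\chi(g))x$. For $S=E$, the image is saturated if and only if $x$ generates a direct summand of $\BB_\dR^+\otimes V'$. Also for $S=E$, triangulations correspond to $G$-stable full flags in $\BB_e\otimes V'$.

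So the determinant of the $s$-th step of a triangulation of $\rho'$ with parameter $\delta'$ gives a \emph{Pl\"ucker vector} $x'_s\in\wedge^s(\BB_S^+)^n$, with $\psi=\delta'_{[s]}$. It is unique up to $S^\times$. Applying $\varphi^{-j}$, for large $j$, to a basis adapted to the triangulation gives $M'\in\GL_n(R_S^+)$ whose first $s$ columns have wedge product $x'_s$, after rescaling, for every $s$. For $\rho$ itself, $x_s=t^{-k_{[s]}}\tilde e_{[s]}$. We say that the triangulations are \emph{congruent modulo $p^m$} if $\eta=\delta'/\delta\equiv1\pmod{p^m}$ and the $x'_s$ can be chosen with $|x'_s-x_s|\leq p^{-m}|x_s|$.

In all our cases, either $|\eta_i(p)-1|<1$ for all $i$, or $S=E$ and the $\eta_i(p)$ are units. So there are units $\omega_s$ of $(\breve{\BQ}_p)_S$ with $\varphi\omega_s=\eta_{[s]}(p)\omega_s$. In the first case we can take $|\omega_s-1|\leq|\eta_{[s]}(p)-1|$. Put
$$y_s=\omega_s^{-1}t^{k_{[s]}}(\wedge^sP)^{-1}x'_s,\qquad\sigma'(g)=P^{-1}\rho'(g)g(P)=\sigma(g)+O(\eps).$$
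The coordinates $y_{s,J}$ of $y_s$ lie in $t^{-nh}\BB_S^+$. With $\alpha_J=\prod_{j\in J}\alpha_j$, they satisfy
\begin{equation}\label{eq:y}
\varphi y_{s,J}=(\alpha_{[s]}/\alpha_J)\,y_{s,J},\qquad(\wedge^s\sigma'(g))\,g(y_s)=\hat\eta_{[s]}(g)\,y_s.
\end{equation}

\begin{prop}\label{prop:close}
Under the hypotheses of Theorem \ref{thm:main}(1), Theorem \ref{thm:main}(2) or Theorem \ref{thm:st}(1), we have $\eta=1+O(\eps)$, and the $x'_s$ can be chosen so that $y_s=e_{[s]}+O(\eps)$.
\end{prop}
\begin{proof}
The first case is immediate. In the other two, $S=E$, and we use induction on $s$. Scale $y_s$ so that $p^{-1}<|y_s|\leq1$. The vectors $y_1,\dots,y_n$ are the wedge products of the initial columns of one matrix. By induction and column operations over $R_E$, its $i$-th column can be taken to be $e_i+O(\eps)$ for $i<s$. So $e_i\wedge y_s=O(\eps)$ for $i<s$, which means that $y_{s,J}=O(\eps)$ unless $J\supset[s-1]$.

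Let $y=y_{s,[s-1]\cup\{j\}}$ with $j\geq s$, and suppose that the corresponding coordinates with larger $j$ are $O(\eps)$. Then \eqref{eq:y} gives
$$\varphi y=\beta y,\quad\beta=\alpha_s/\alpha_j,\qquad gy=\hat\eta_{[s]}(g)y+O(\eps).$$
Put $k=nh$, and apply Proposition \ref{prop:jets}(1) in $z^{-k}R_E^+/R_E^+$. As $\hat\eta_{[s]}-1$ is small on $I$, we obtain
\begin{equation}\label{eq:dist}
\dist(y,R_E^+)\lesssim\eps.
\end{equation}

Suppose $j>s$. We show that $y=O(\eps)$. In the case of Theorem \ref{thm:st} we have $v(\beta)<0$, so this follows from \eqref{eq:dist} and Lemma \ref{lem:schwarz}(2).

In the case of Theorem \ref{thm:main}(2), put $\eps'=\max(\eps,|\hat\eta_{[s]}-1||y|)$. Proposition \ref{prop:jets}(1) gives $a\in(\breve{\BQ}_p)_E$ with $\dist(y-a,z^{6k}R_E^+)\lesssim\eps'$. Applying a Frobenius element of $G$ gives $|\varphi a-a|\lesssim\eps'$, so we may take $a\in E$. The element $x=t^k(y-a)$ is killed by $(\varphi-p^k)(\varphi-p^k\beta)$, whose constant term has valuation at most $3k$. By Lemma \ref{lem:schwarz}(1), $|y-a|\lesssim\eps'$. Moreover $(\varphi-p^k\beta)x=p^k(\beta-1)at^k$ has norm at most $|x|$. As $\HH\geq p^{h+b}$, we get $|a|\lesssim\eps'$. Hence $|y|\lesssim\eps'$. Since $\hat\eta_{[s]}-1$ is small, $|y|\lesssim\eps$.

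Finally let $j=s$. Then $y\in\BB_{e,E}$, so \eqref{eq:dist} and Lemma \ref{lem:fund}(2) give $y=a+O(\eps)$ with $a\in E$. Necessarily $|a|=|y_s|$, and we divide by $a$. Now \eqref{eq:y} gives $\hat\eta_{[s]}=1+O(\eps)$.
\end{proof}

Consider the following closed subalgebras of $\RM_n(R_S)$:
$$\mathfrak A_e=P^{-1}\RM_n(R_{e,S})P,\qquad\mathfrak A^+=P^{-1}\RM_n(R_S^+)P=A\,\RM_n(R_S^+)A^{-1}.$$
The first is the closure of the set of matrices $M$ over $\BB_S^+[1/t]$ with $\varphi M_{ij}=(\alpha_j/\alpha_i)M_{ij}$. By \eqref{eq:P}, both are stable under the action $g*M=\sigma(g)g(M)\sigma(g)^{-1}$, and both contain $\sigma'(g)\sigma(g)^{-1}$.

\begin{prop}\label{prop:normal}
In the situation of Proposition \ref{prop:close}, there are upper triangular matrices $\Xi_g\in\mathfrak A_e$ and $\Xi_g^+\in\mathfrak A^+$ with diagonal entries $\hat\eta_i(g)-1$, and a strictly upper triangular matrix $\Omega\in\RM_n(R_S)$, with the following properties. All three are $O(\eps)$, the map $g\mapsto(1+\Xi_g)\sigma(g)$ is a cocycle, and
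\begin{equation}\label{eq:normal}
1+\Xi_g^+=(1+\Omega)^{-1}(1+\Xi_g)(1+g*\Omega).
\end{equation}
\end{prop}
\begin{proof}
The elements $y_{s,[s]}=1+O(\eps)$ are units of $R_{e,S}$. So Gaussian elimination gives a lower triangular matrix $Y$ with $(\wedge^sY)e_{[s]}=y_s$ for all $s$. Its entries are $Y_{js}=y_{s,[s-1]\cup\{j\}}/y_{s-1,[s-1]}$. Hence $Y=1+O(\eps)$, and $Y\in\mathfrak A_e$ by \eqref{eq:y}.

Up to units of $R_S^+$, the vectors $z^{-k_{[s]}}(\wedge^sA)^{-1}y_s=e_{[s]}+O(\eps)$ are the wedge products of the initial columns of $(PA)^{-1}M'\in\GL_n(R_S^+)$. The same construction gives a lower triangular matrix $Y'=1+O(\eps)$ over $R_S^+$. Then $Y^+=AY'A^{-1}$ lies in $\mathfrak A^+$ and satisfies $(\wedge^sY^+)e_{[s]}=y_s$. Define
$$1+\Omega=Y^{-1}Y^+,\quad(1+\Xi_g)\sigma(g)=Y^{-1}\sigma'(g)g(Y),\quad(1+\Xi_g^+)\sigma(g)=(Y^+)^{-1}\sigma'(g)g(Y^+).$$
The first of these matrices fixes every $e_{[s]}$. By \eqref{eq:y}, the other two multiply $e_{[s]}$ by $\hat\eta_{[s]}(g)$. All the assertions follow.
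\end{proof}

\section{Marked indices and linear forms}\label{sec:marked}

We need the following consequence of the definition of a strongly marked index \cite[\S4.2]{Xie}. Put $\CL=\CL_{\CF,s}$ and $\overline D=\CF_{s'}D/\CF_{s-1}D$. The eigenbasis can be chosen so that, in $\overline D$, we have $Ne_{s'}=e_s$, the space $D_0=\sum_{s<i<s'}Ee_i$ is stable under $N$, and for some integer $r$
$$e_{s'}+\CL e_s\in\Fil^r\overline D\subset D_0\oplus E(e_{s'}+\CL e_s).$$
If the $\alpha_i$ are distinct, any eigenbasis has these properties once $e_{s'}$ is divided by $N_{ss'}$.

\begin{prop}\label{prop:marked}
For such a basis, $X=E_{s's}$ lies in $\CX$, and $\Lambda_X$ is the form \eqref{eq:form}.
\end{prop}
\begin{proof}
We have $\alpha_{s'}=p\alpha_s$. On and below the diagonal, $[X,N]$ agrees with $E_{s's'}-E_{ss}$. For $j\geq i$, the entry $(L^{-1}XL)_{ji}=(L^{-1})_{js'}L_{si}$ vanishes unless $s\leq i\leq j\leq s'$.

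In $\overline D$ write $e_{s'}+\CL e_s=\sum y_jf_j$, and let $y_i^*$ be the value of $e_s^*-\CL e_{s'}^*$ on $f_i$. Then $y_j=0$ unless $k_j\geq r$, and $y_i^*=0$ unless $k_i<r$. Since $y_{s'}=y_s^*=1$, we get $y_s=y_{s'}^*=0$. Now
$$(L^{-1}XL)_{ji}=(y_j-\CL\mathbf 1_{j=s})(y_i^*+\CL\mathbf 1_{i=s'}).$$
For $j>i$ this is $y_jy_i^*$, which vanishes unless $k_j>k_i$. The diagonal entries are $-\CL$ at $s$, $\CL$ at $s'$, and $0$ elsewhere.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By Propositions \ref{prop:cond} and \ref{prop:close}, it remains to show that $\Lambda_X(\eta)=O(\eps^2)$ for integral $X\in\CX$. Put $a_i=[X,N]_{ii}$ and $a'_i=(L^{-1}XL)_{ii}$. For an upper triangular matrix $M$ over $R_S$ with diagonal entries in $S$, put $\pi(M)=t^{-1}\tr(XM)$. The three conditions that define $\CX$ give the three parts of the next lemma.

\begin{lem}\label{lem:pi}
\begin{enumerate}
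\item If $M\in\mathfrak A_e$, then $\pi(M)\in R_{e,S}$.
\item $\pi(g*M)=\chi(g)g(\pi(M))+\kappa(g)\sum_ia_iM_{ii}$.
\item If $M\in\mathfrak A^+$, then $\pi(M)\equiv v_0\sum_ia'_iM_{ii}$ modulo $R_S^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Only entries $M_{ij}$ with $\alpha_j=p\alpha_i$ occur in $\tr(XM)$, which gives (1). As $[X,N]$ is upper triangular, $\sigma(g)^{-1}X\sigma(g)$ differs from $X+\kappa(g)t[X,N]$ by a strictly upper triangular matrix. This gives (2).

For (3) write $M=AM_1A^{-1}$. Then $M_1$ is upper triangular over $R_S^+$, with the same diagonal as $M$. The matrix $U^{-1}XU-L^{-1}XL$ is upper triangular with entries in $zR_E^+$. So $A^{-1}XA$ has entries $z^{k_j-k_i}(L^{-1}XL)_{ji}\in zR_E^+$ below the diagonal, and its diagonal entries are congruent to $a'_i$ modulo $z$. Hence $\tr(XM)\equiv\sum a'_iM_{ii}$ modulo $zR_S^+$.
\end{proof}

Put $\lambda_i=\log\hat\eta_i=\hat\eta_i-1+O(\eps^2)$. Proposition \ref{prop:normal} gives
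\begin{equation}\label{eq:lin}
\Xi_{gg'}=\Xi_g+g*\Xi_{g'}+O(\eps^2),\qquad\Xi_g^+=\Xi_g+g*\Omega-\Omega+O(\eps^2).
\end{equation}
Write $\pi(\Omega)=x_e+x^+$ as in Lemma \ref{lem:fund}(1), and put
$$\xi_g=\pi(\Xi_g)+\chi(g)g(x_e)-x_e-v_0\sum_ia'_i\lambda_i(g).$$
By Lemma \ref{lem:pi} and the second equation of \eqref{eq:lin}, $\xi_g$ lies in $R_{e,S}$ and is within $O(\eps^2)$ of $R_S^+$. By Lemma \ref{lem:fund}(2), there is a locally constant $S$-valued cochain $\xi'=\xi+O(\eps^2)$.

Let $\partial$ be the coboundary for the action twisted by $\chi$. The first equation of \eqref{eq:lin} and Lemma \ref{lem:pi}(2) give $\partial\pi(\Xi)=-\sum a_i\,\kappa\cup\lambda_i+O(\eps^2)$. Also $\partial(v_0\lambda_i)=\kappa'\cup\lambda_i$. Therefore
$$\partial\xi'=-\sum_i(a_i\kappa+a'_i\kappa')\cup\lambda_i+O(\eps^2).$$
Applying $\Tr$ and using \eqref{eq:rec}, we get $\Lambda_X(\eta)=O(\eps^2)$. This proves Theorem \ref{thm:main}.\qed

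\medskip
To recover Theorem \ref{thm:xie}, pull the family back along a tangent vector to $S=E[Z]/(Z^2)$. Give $S$ the norm $|x+yZ|=\max(|x|,p^{-m}|y|)$. The representations and the triangulations are then congruent modulo $p^{m-m_0}$, with $m_0$ independent of $m$. Write $\Lambda_X(\eta)=yZ$. Then $v(y)+m\geq2(m-m_0)-C$ for all large $m$, so $y=0$. We conclude by Proposition \ref{prop:marked}.

\section{The case of maximal monodromy}\label{sec:st}

\subsection{Proof of Theorem \ref{thm:st}(1)}

Proposition \ref{prop:close} gives $\eta=1+O(\eps)$. Fix $s$, and write $\mu=\mu_s$ and $\ell=\ell_{s,s+1}$. Let $\sigma''(g)=(1+\Xi_g)\sigma(g)$. Then
$$\xi_g=t^{-1}\hat\eta_{s+1}(g)^{-1}\sigma''(g)_{s,s+1}=\kappa(g)+O(\eps)$$
is a cocycle with values in $R_{e,E}(\chi\hat\mu)$. Put $U'=(1+\Omega)U$. By \eqref{eq:Q} and \eqref{eq:normal}, $U'^{-1}\sigma''(g)g(U')$ lies in $z^{-\mathbf k}\RM_n(R_E^+)z^{\mathbf k}$. Since $k_s<k_{s+1}$, its $(s,s+1)$ entry is divisible by $t$. This says that
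$$\xi_g+\chi\hat\mu(g)\,g(q)-q\in R_E^+,\qquad\text{where }q=U'_{s,s+1}/t=(\ell-u_h+\Omega_{s,s+1})/t.$$
By Lemma \ref{lem:fund}(1), $q$ is congruent modulo $R_E^+$ to an element $q_e=\ell v_0+O(\eps)$ of $R_{e,E}$. Hence
$$\xi'_g=\xi_g+\chi\hat\mu(g)\,g(q_e)-q_e=\kappa(g)+\ell\kappa'(g)+O(\eps)$$
lies in $R_{e,E}\cap R_E^+=E$. So $\xi'$ is a cocycle with values in $E(\chi\hat\mu)$, that is, $\partial\xi'=-(\hat\mu-1)\cup\xi'$. Applying $\Tr$ and \eqref{eq:rec}, we obtain
$$|\log\mu(p)+\ell w(\mu)|\lesssim\eps|\hat\mu-1|\lesssim\eps\max(|\log\mu(p)|,|w(\mu)|).$$
As $\eps$ is small and $|\ell|\lesssim1$, this gives first $|\log\mu(p)|\lesssim|w(\mu)|$, and then $(*_{m-C})$.\qed

\subsection{Proof of Theorem \ref{thm:st}(2)}

\emph{Step 1: an ordinary representation.} Put $\Delta=\diag(t^{i-1})$ and $d_i=k_i-i+1$, so that $d_1\leq\dots\leq d_n$. Apply Lemma \ref{lem:fund} to the entries of $\Delta U\Delta^{-1}$, in order of increasing $j-i$. This gives $\Delta U\Delta^{-1}=U_e^{-1}W$, where $U_e$ over $\BB_{e,E}$ and $W$ over $R_E^+$ are unipotent upper triangular of norm $O(1)$. The matrix $P_1=P\Delta^{-1}U_e^{-1}$ satisfies
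$$\varphi P_1=\alpha_1P_1,\qquad P_1Wz^{-\mathbf d}\in\GL_n(R_E^+),\qquad|P_1||P_1^{-1}|\lesssim1.$$
Thus $\rho_1(g)=P_1^{-1}\rho(g)g(P_1)$ is upper triangular over $\BB_{e,E}$, with diagonal entries $\chi^{1-i}$, and
\begin{equation}\label{eq:W}
\big(W^{-1}\rho_1(g)g(W)\big)_{ij}\in z^{d_j-d_i}R_E^+\qquad(i\leq j).
\end{equation}
In particular $\rho_1$ has entries in $R_E^+$. So it is a representation with values in $\GL_n(E)$, of norm $O(1)$. Since $(U_e)_{s,s+1}\in-\ell_{s,s+1}v_0+E$, the cocycle $\xi^{(s)}=\chi^s\cdot(\rho_1)_{s,s+1}$ is cohomologous to $\kappa+\ell_{s,s+1}\kappa'$.

\emph{Step 2: deforming $\rho_1$.} We construct an upper triangular representation $\rho'_1=\rho_1+O(\eps)$ with diagonal entries $\chi^{1-i}\hat\eta_i$. Start with the function $\rho'_1=\rho_1\diag(\hat\eta_i)$, and suppose that it is multiplicative in the entries with $j-i<r$. For $j-i=r$,
$$o(g,g')=\big(\rho'_1(g)\rho'_1(g')\rho'_1(gg')^{-1}\big)_{ij}=O(\eps)$$
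is a $2$-cocycle with values in $E(\chi^r\hat\eta_i/\hat\eta_j)$. It is enough to write $o$ as the coboundary of a cochain $x=O(\eps)$, for we can then replace $\rho'_1(g)$ by $(1-x_gE_{ij})\rho'_1(g)$.

If $r\geq2$, the group \eqref{eq:H2} is killed by $p^c$, so $x$ exists. If $r=1$, then $o=(\hat\mu_i-1)\cup\xi^{(i)}$. By $(*_m)$ and \eqref{eq:rec}, $|\Tr o|\lesssim\eps|\hat\mu_i-1|$. So there is $a\in E^\times$ with $|a|\lesssim\eps$ such that $o/a$ is integral and $|\Tr(o/a)|\leq|\hat\mu_i-1|$. By \eqref{eq:H2}, $o/a$ is the coboundary of an integral cochain, and again $x$ exists.

\emph{Step 3: deforming $W$.} We construct a unipotent upper triangular $W'=W+O(\eps)$ over $R_E^+$ such that \eqref{eq:W} holds for $(\rho'_1,W')$. Start with $W'=W$, and put $\tau(g)=W'^{-1}\rho'_1(g)g(W')$. Suppose that \eqref{eq:W} holds for $j-i<r$. For $j-i=r$, the function $t^r\tau_{ij}/\tau_{jj}$ is then a cocycle of norm $O(\eps)$ with values in
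$$(z^rR_E^+/z^{k_j-k_i}R_E^+)(\hat\eta_i/\hat\eta_j).$$
By Proposition \ref{prop:jets}(2), it is the coboundary of $t^rx$ for some $x\in R_E^+$ with $x=O(\eps)$. We replace $W'$ by $W'(1-xE_{ij})$ and continue.

\emph{Step 4: gluing.} Apply Lemma \ref{lem:fund}(3) to $P_1W'W^{-1}P_1^{-1}=1+O(\eps)$. We get $Y=1+O(\eps)$ in $\GL_n(\BB_{e,E})$ such that $P'=YP_1$ satisfies $P'W'z^{-\mathbf d}\in\GL_n(R_E^+)$. Put
$$\rho'(g)=P'\rho'_1(g)g(P')^{-1}=\rho(g)+O(\eps).$$
This cocycle has entries in $\BB_{e,E}$, because $\varphi P'=\alpha_1P'$. It has entries in $R_E^+$ by Step 3. So it is a representation with values in $\GL_n(\CO_E)$.

The projectors $P'E_{ii}P'^{-1}$ have entries in $\BB_{e,E}$. Hence the columns of $P'$ define a $G$-stable flag in $\BB_e\otimes\rho'$, that is, a triangulation. Multiply the wedge product of the first $s$ columns by $\omega_st^{-d_1-\dots-d_s}$. The result generates a direct summand over $\BB_{\dR,E}^+$. On it, $\varphi$ acts by $(\delta\eta)_{[s]}(p)$ and $G$ acts by $(\delta\eta)_{[s]}\circ\chi$. So it is the $s$-th Pl\"ucker vector, and the parameter is $\delta\eta$.\qed

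\medskip
Irreducibility was used only to bound $|P||P^{-1}|$. For reducible $V$, Theorem \ref{thm:st} therefore holds with a constant that depends on the lattice.

\section{Sharpness of the bounds}\label{sec:sharp}

Take $n=2$, weights $(0,h)$ with $h\geq3$ odd, $\alpha_1=p^{(h-1)/2}$ and $\alpha_2=p\alpha_1$. Let $V_\ell$ be the representation with $N=E_{12}$ and $\ell_{12}=\ell$. Let $V_\infty$ be the one with $N=0$ and $\ell_{12}=1$. All of them are irreducible and have the same parameter.

\emph{The exponent $2m$.} Apply Theorem \ref{thm:st}(2) to $V_0$, with $\eta_2=1$, $w(\eta_1)=p^m$ and $\log\eta_1(p)=p^{2m}$. We get a congruence modulo $p^{m-C}$ for which \eqref{eq:form} has valuation exactly $2m$.

For the next two examples, note that if $V_\ell$ and $V_{\ell+1}$ have lattices congruent modulo $p^j$, then Theorem \ref{thm:st}(1) for $V_\ell$ requires $C\geq j$. Indeed, by Theorem \ref{thm:st}(2), a lattice in $V_{\ell+1}$ is a limit of trianguline representations whose difference quotient is $\ell+1$.

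\emph{The term $b$.} After rescaling $e_1$, the representation $V_\ell$ has $\ell_{12}=1$ and $N=\ell^{-1}E_{12}$. Let $P$ be a period matrix of $V_\infty$, and let $|\ell|$ be large. Lemma \ref{lem:fund}(3), applied to $P(1-u_h\ell^{-1}E_{12})P^{-1}$, gives a period matrix $YP$ of $V_\ell$. By \eqref{eq:P}, $V_\ell$ and $V_\infty$ have lattices congruent modulo $p^{-v(\ell)-c_h}$, with $c_h$ independent of $\ell$. The same is true of $V_{\ell+1}$. Thus $C\geq b-c_h$.

\emph{The term $\log h$.} Let $q=p^j$ with $j\geq1$, let $h=2q-1$, and suppose that $E$ contains the $p$-th roots of unity. Choose $a\in E$ such that $x=(-1)^qaz^q/(qt)$ has norm $1$; then $|a|<1$. For $\ell\in\{0,1\}$ write $a(\ell-u_h)/t=x+\beta_\ell$. Then $|\beta_\ell|<1$ and $|\beta_1-\beta_0|=p^{-j}$. Write $x^{-1}=y_e+y^+$ as in Lemma \ref{lem:fund}(1), and put $B=1-y_eE_{21}$. Then $|B^{\pm1}|=1$ and
$$B\begin{pmatrix}x&1\\0&x^{-1}\end{pmatrix}=\begin{pmatrix}x&1\\xy^+-1&y^+\end{pmatrix}\in\GL_2(R_E^+).$$
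Up to a diagonal element of $\GL_2(R_E^+)$ on the right, the matrix $t^{q-1}\diag(a,t)A$ of $V_\ell$ equals $(1+\beta_\ell E_{12})\left(\begin{smallmatrix}x&1\\0&x^{-1}\end{smallmatrix}\right)$. Two applications of Lemma \ref{lem:fund}(3) therefore give period matrices $t^{q-1}Y_\ell B\diag(a,t)$ of $V_\ell$, with $|Y_0-1|<1$ and $|Y_1-Y_0|\leq p^{-j}$. By \eqref{eq:P}, the two representations are integral and congruent modulo $p^j$. Thus $C\geq\log_p\frac{h+1}2$ for $V_0$, although $b=0$.

\emph{The term $h$ in Theorem \ref{thm:main}.} Put $r=\lfloor(h-1)/(p-1)\rfloor$. Consider the crystalline representations with weights $(0,h)$ and Frobenius polynomial $X^2-a_pX+p^h$, where $v(a_p)>r$. Berger, Li and Zhu \cite{BLZ} construct lattices in them from one family of Wach modules over $\BZ_p[[a_p/p^r]]$. So two such lattices are congruent modulo $p^{v(a_p-a'_p)-r}$. Start from $V_\infty$, for which $b=1$, and multiply $\alpha_1$ by $1+p^j$ with $j$ large. The lattices are congruent modulo $p^{j+(h-1)/2-r}$, while $v(\eta_1(p)-1)=j$. So Theorem \ref{thm:main}(2) requires $C\geq(h-1)/2-r$, which is linear in $h$ for $p\geq5$.

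\section{Relation with congruences of modular forms}\label{sec:mf}

\begin{cor}\label{cor:mf}
Let $f$ be a newform of weight $k\geq3$ and level $\Gamma_1(M)\cap\Gamma_0(p)$, $p\nmid M$, whose residual representation of $\mathrm{Gal}(\overline{\BQ}/\BQ)$ is absolutely irreducible. Put
$$C=c\big(\log k+\max(0,-v(\CL_f))\big).$$
Let $f'$ be an overconvergent eigenform of integer weight $k'\neq k$, with the same tame level, tame character and slope as $f$. Suppose that $a_l(f')\equiv a_l(f)\pmod{p^m}$ for almost all primes $l$, where $m\geq C$. Then $a_p(f')/a_p(f)\equiv1\pmod{p^{m-C}}$ and
$$\CL_f\equiv-2\,\frac{\log\big(a_p(f')/a_p(f)\big)}{k'-k}\pmod{p^{m-C}}.$$
\end{cor}
\begin{proof}
The traces of the two Galois representations agree modulo $p^m$ by the Chebotarev density theorem. By \cite{Car} they have lattices congruent modulo $p^m$. Taking determinants gives $\chi^{k'-k}\equiv1\pmod{p^m}$. At $p$, the representation of $f$ is semistable with $N\neq0$, $\alpha_1=a_p(f)$ and weights $(0,k-1)$ by \cite{Saito}. It is irreducible because $k\geq3$.

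By \cite[Theorem 6.3]{Kisin}, the representation of $f'$ has a nonzero period in $\BB_{\mathrm{cris}}^+$ with Frobenius eigenvalue $a_p(f')$. Its saturation is a triangulation, whose first character is $x^{-i}$ times the unramified character with value $a_p(f')$ at $p$. Here $i\in\{0,k'-1\}$ and $0\leq i\leq v(a_p(f'))=(k-2)/2$. As $k'-k$ is a nonzero multiple of a power of $p$ larger than $k$, we must have $i=0$. So $\eta_1$ is unramified, $\eta_1(p)=\eta_2(p)^{-1}=a_p(f')/a_p(f)$ and $w(\eta_2)=k-k'$. Now apply Theorem \ref{thm:st}(1).
\end{proof}

\end{document}
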